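\documentclass[nofootinbib,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\as}{\alpha_s}
\newcommand{\DR}{\Delta R}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Flavoured jets with exact anti-$k_t$ kinematics: all-order proofs of\\
infrared and collinear safety and an order-independent power suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish analytically, for any number of emissions, the infrared and collinear safety of two definitions of jet flavour that leave anti-$k_t$ kinematics unchanged.
The first is Interleaved Flavour Neutralisation (IFN), so far tested numerically through order $\as^6$.
We prove that it is safe at every order with anti-$k_t$, Cambridge/Aachen and $k_t$ clustering.
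We also show that its safety weakens with the order.
If emissions are confined below a scale $\ep$, then at order $\as^{4k}$ the failure rate of anti-$k_t$+IFN with $\alpha=2$ cannot fall faster than $\ep^{1/F_{2k+1}}$, where $F_r$ are the Fibonacci numbers.
We then introduce Global Flavour Neutralisation (GFN), based on a minimum-weight matching of quarks with antiquarks, and prove that its failure rate is at most $\ep^{1/2}$, up to logarithms, at every order.
The proofs use a bound on tree-level QCD diagrams that holds uniformly across all nested soft and collinear limits.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

Jets with an identified quark flavour enter many measurements at the Large Hadron Collider.
To calculate their cross sections with massless quarks, one needs a flavour label that is infrared and collinear (IRC) safe.
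The net flavour of a jet's constituents is not such a label, because a soft gluon can split into a $q\bar q$ pair of which only one member enters the jet~\cite{BSZ}.
The flavour-$k_t$ algorithm~\cite{BSZ} addressed this by changing the clustering.
Later proposals retain anti-$k_t$~\cite{antikt} kinematics, either approximately~\cite{CMP} or exactly~\cite{GHS,IFN}, and are compared in Ref.~\cite{LH}.
Other approaches aim for safety through a given order~\cite{SDF}, absorb the collinear singularities into fragmentation functions~\cite{WTA,LR}, or restore the quark-mass logarithms~\cite{Generet}.

Safety beyond the lowest orders has proved hard to establish.
General arguments accompanied Refs.~\cite{BSZ,GHS}, but the numerical tests of Caola et al.~\cite{IFN} exposed problems in the original hadron-collider forms of the algorithms of Refs.~\cite{BSZ,CMP,GHS}.
Their own algorithm, Interleaved Flavour Neutralisation (IFN), passed those tests through order $\as^6$ with anti-$k_t$ and Cambridge/Aachen (C/A)~\cite{CA} clustering, and it is now used in precision calculations~\cite{GRWZ}.
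As Ref.~\cite{IFN} points out, the tests are not a proof.
They stop at a finite order, sample one logarithm per power of the coupling and omit some nestings of emissions.
The case of $k_t$ clustering~\cite{kt} was left open.
That work also noticed that in showered events soft flavour can be handed on across several scales until it reaches a hard jet.
To our knowledge, no algorithm with exact anti-$k_t$ kinematics has been proved safe for an arbitrary number of emissions, and no power of suppression has been established for all orders at once.

In this article we obtain three results.
We prove that IFN is safe at every order, for all generalised-$k_t$ algorithms with $p\le1$.
We show that the power with which its failure rate vanishes nevertheless tends to zero as the order increases.
Finally, we construct an algorithm, Global Flavour Neutralisation (GFN), for which the power is at least $1/2$ at every order.

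The criterion of safety is that of Ref.~\cite{IFN}: the weight of real-emission configurations that change the flavour of a hard jet must vanish as a power of the emission scale.
We derive the weights from tree-level QCD.
Passing from this criterion to finite cross sections relies, as for any jet algorithm, on the standard results that loops modify the power counting only by logarithms and that the remaining singularities cancel or factorise~\cite{Sterman}.
We do not rederive those results, and we present no numerical studies.

Sec.~\ref{sec:reminders} recalls the existing algorithms and Sec.~\ref{sec:GFN} introduces GFN.
Sec.~\ref{sec:IRC} sets up the framework and states the results.
The proofs of safety are in Secs.~\ref{sec:IFNproof} and \ref{sec:GFNproof}, lepton colliders are covered in Sec.~\ref{sec:ee}, and Sec.~\ref{sec:concl} concludes.
The appendices contain the bound on diagrams (App.~\ref{app:diagrams}), its consequences for flavour (App.~\ref{app:histories}), some kinematic properties of clustering (App.~\ref{app:kin}) and the configurations that limit the power for IFN (App.~\ref{app:ladders}).

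%======================================================================
\section{Reminders about existing jet algorithms}
\label{sec:reminders}

\subsection{Kinematic clustering}

The generalised-$k_t$ algorithms use the distances
\begin{equation}
d_{ij}=\min(p_{ti}^{2p},p_{tj}^{2p})\,\frac{\DR_{ij}^2}{R^2},\qquad
d_{iB}=p_{ti}^{2p},\qquad
\DR_{ij}^2=\Delta y_{ij}^2+\Delta\phi_{ij}^2 ,
\end{equation}
with $p=-1,0,1$ for anti-$k_t$, C/A and $k_t$.
At each step the smallest distance is selected.
A $d_{ij}$ merges two pseudojets by adding their four-momenta, and a $d_{iB}$ declares $i$ a jet.
A pseudojet that has not been declared is \emph{active}.
We take $p\le1$ and $0<R\le\pi/2$ throughout.

Flavour is summed for each quark species, either as a net number or modulo $2$.
Everything below holds for both schemes and for any number of species.
Two objects are \emph{opposite} if they hold some flavour that can cancel.

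\subsection{Interleaved flavour neutralisation}

IFN~\cite{IFN} uses the further distance
\begin{equation}
u_{ab}=\max(p_{ta},p_{tb})^{\alpha}\min(p_{ta},p_{tb})^{2-\alpha}\,\Omega_{ab}^2,\qquad
\Omega_{ab}^2=\frac{2}{\omega^2}(\cosh\omega\Delta y_{ab}-1)+2(1-\cos\Delta\phi_{ab}),
\end{equation}
with $0<\alpha\le2$ and $\alpha+\omega>2$.
The usual choices are $(\alpha,\omega)=(2,1)$ and $(1,2)$.
A search $N(a,u_{\max},\cE)$ for partners of $a$, with exclusion set $\cE$, runs as follows.
\begin{enumerate}[label=N\arabic*.]
\item Go through the flavoured pseudojets $b\notin\cE$, active or declared, that have $u_{ab}<u_{\max}$, in order of increasing $u_{ab}$. Skip those that are not opposite to $a$.
\item For each remaining $b$, first run $N(b,u_{ab},\cE\cup\{b\})$.
\item Then cancel as much flavour as possible between $a$ and $b$. Stop if $a$ is now flavourless.
\end{enumerate}
When $i$ and $j$ are about to merge, with $p_{ti}\le p_{tj}$ and $i$ flavoured, one runs $N(i,u_{ij},\{i,j\})$.
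Any flavour left in $i$ is then added to that of $j$.

%======================================================================
\section{Jets with global flavour neutralisation}
\label{sec:GFN}

\subsection{Design aims and core concept}

Ref.~\cite{IFN} lists four aims: IRC safety, unchanged kinematics, access to flavour at each stage of the clustering, and unchanged labels when every jet consists of one parton.
We add a fifth, that the power suppression of failures should not deteriorate with the order.

IFN pairs quarks with antiquarks greedily.
A wrong pairing leaves two particles without their natural partners, and each can then take a partner from another pair.
App.~\ref{app:ladders} shows that the mismatch can grow at each such step.
The remedy is to choose all the pairs at once.
A long chain of wrong pairings is then accepted only if it costs less in total than the correct ones.
The weakness of greedy matching is well known in combinatorial optimisation~\cite{RT}, and minimum-weight matching plays a similar role in decoding topological quantum codes~\cite{DKLP}.

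\subsection{Introducing the GFN algorithm}

Define a normalised hardness and an angular distance,
\begin{equation}
x_k=\frac{p_{tk}}{\sum_l p_{tl}\,e^{-|y_k-y_l|}},\qquad
D_{ab}^2=2(\cosh\Delta y_{ab}-\cos\Delta\phi_{ab}),\qquad r_{ab}=\min(1,D_{ab}).
\end{equation}
Let $X_{ab}(r)$ be the sum of $x_k$ over all particles $k$, including $a$ and $b$, that have $D_{ak}<r$ or $D_{bk}<r$.
For a jet $J$, let $x_J=\sum_{k\in J}x_k$.
The algorithm has one parameter, $0<\zeta<1$.
\begin{enumerate}[label=G\arabic*.]
\item For each pair of opposite particles, compute
\begin{equation}
\label{eq:U}
m_{ab}=\min_{0<r\le r_{ab}}\frac{r_{ab}}{r}\,X_{ab}(r),\qquad U_{ab}=m_{ab}D_{ab}.
\end{equation}
\item A \emph{matching} is a set of disjoint opposite pairs, which need not cover all flavoured particles. Find the matching $M$ that minimises $\prod_{(ab)\in M}U_{ab}$, the empty product being $1$.
\item Cluster the event without regard to flavour, and let $J(a)$ be the jet containing $a$. Remove the flavour of both members of each pair in $M$ for which
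\begin{equation}
\label{eq:drop}
m_{ab}<\zeta\,\big(x_{J(a)}+x_{J(b)}\big).
\end{equation}
\item Assign to each jet the sum of the flavours that remain in it.
\end{enumerate}

\subsection{Further comments}

For an isolated pair $m_{ab}=x_a+x_b$, and $U_{ab}^2$ is then close in form to $u_{ab}$ with $(\alpha,\omega)=(2,1)$.
The sum in $X_{ab}$ restores momentum lost to collinear radiation.
The minimum over $r$ limits the influence of a hard particle that merely lies nearby, in the spirit of Soft Drop~\cite{SD} and smooth-cone isolation~\cite{Frixione}.
The denominator of $x_k$ is a symmetric variant of the beam scale of flavour-$k_t$~\cite{BSZ}.
Assigning flavour separately from the clustering is an idea of Ref.~\cite{GHS}.

GFN is invariant under longitudinal boosts and does not alter any momenta.
Steps G3 and G4 can be applied to the pseudojets present at any stage of the clustering.
If every jet has one parton, then $m_{ab}\ge x_a+x_b$ ensures that no flavour is removed.
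Different quark species do not affect one another.
Step G2 is a minimum-weight matching with weights $\ln U_{ab}$, which can be found in polynomial time~\cite{Edmonds}.

%======================================================================
\section{IRC safety: framework and results}
\label{sec:IRC}

\subsection{Methodology}

We consider the scattering of two partons into $n$ massless partons and possibly one massive colour singlet, in units where all energies are below $1$.
Angles $\theta_{ab}$ are chord lengths between unit vectors.
We write $s_a=1/\cosh y_a$, which is comparable to the angle between $a$ and the nearer beam.
Then $D_{ab}^2=\theta_{ab}^2/(s_as_b)$ and $|s_a-s_b|\le\theta_{ab}$, so that up to numerical factors
\begin{equation}
\label{eq:geom}
r_{ab}\sim\min(1,\DR_{ab})\sim\min(1,\theta_{ab}/s_a).
\end{equation}

A \emph{hard event} consists of $n_0\ge1$ partons $A$.
It is \emph{$\delta$-generic}, with $\delta\le1/2$, if two conditions hold.
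First, the energies, the mutual angles, the angles to the beams and the singlet mass all exceed $\delta$.
Second, whenever the algorithm compares two quantities in that event, they differ by a factor of at least $1+\delta$.
For step G2 this refers to the best and second-best matchings.
Comparisons between two $d_{iB}$ are exempt, since the order in which isolated jets are declared affects nothing.

An \emph{$\ep$-dressing} of the hard event is an $n$-parton event that can be divided into sets $S_A$, one for each hard parton and one for each beam, with
\begin{equation}
E_k\theta_{kA}\le\ep\quad(k\in S_A),\qquad\qquad
\Big|\sum_{k\in S_A}E_k-E_A\Big|\le\ep\quad(A\text{ a hard parton}).
\end{equation}
No ordering or lower cutoff is imposed on the emissions.
We write $x\lesssim y$ for $x\le\delta^{-C}y$, where $C$ depends only on $n$ and the parameters of the algorithm.
Likewise $x\sim y$ means that both $x\lesssim y$ and $y\lesssim x$, and an additive $\cO(1)$ stands for $\cO(\ln1/\delta)$.
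We may assume that $\ep$ is below any fixed power of $\delta$, since the bounds to be proved are otherwise trivial.

The \emph{roots} are the two incoming partons and the most energetic particle of each hard $S_A$.
We rank the beams first, then the other roots, and then the remaining particles by decreasing energy.
In all estimates we set $E=1$ for roots.
For a non-root $i$, let $\theta_i$ be its angle to the nearest object of higher rank, so that
\begin{equation}
\label{eq:kt}
E_i\theta_i\lesssim\ep .
\end{equation}
The phase space of the non-roots is $\prod_i(E_i\theta_i)^2\,d\mu$, where $d\mu=\prod_i d\ln E_i\,d^2\Omega_i/\theta_i^2$ is the logarithmic measure.
A window $E_i\theta_i>\ep^{b}$ with fixed $b$ has $\mu$-volume $\cO(\ln^{2(n-n_0)}1/\ep)$.

\subsection{Histories and their weights}

A \emph{history} consists of one binary tree, or \emph{branch}, for each root.
The leaves are the root and any number of non-roots, with each particle used once.
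Every line is a quark or a gluon, and the vertices are those of QCD.
The top line of branch $A$ fixes the flavour $f_A$ of hard parton $A$.

The \emph{leader} of a line $v$ is the highest-ranked leaf below it, and $E_v$ is the leader's energy.
We set
\begin{equation}
t_v=\max_{k,l\text{ below }v}\min(E_k,E_l)\,\theta_{kl}^2 ,
\end{equation}
which never decreases on moving up a branch.
Each non-root $i$ leads the lower-ranked daughter of exactly one line $v$, and we define $\Theta_i^2=t_v/E_i\ge\theta_i^2$.

Two final-state particles $a,b$ form a \emph{pair} of the history if they are the ends of a fermion line created by the splitting of a gluon line $g$ whose leader is not a beam.
The pairs form a matching $T$.
All other final-state quarks and antiquarks are \emph{unpaired}.
The weight of the history is $e^{-W}$, with $W=W_\theta+W_z\ge0$ and
\begin{equation}
\label{eq:W}
W_\theta=2\sum_i\ln\frac{\Theta_i}{\theta_i},\qquad
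W_z=\sum_{(ab)\in T}\ln\frac{E_g^2}{E_aE_b}+\sum_{a\text{ unpaired}}\ln\frac1{E_a}.
\end{equation}
The following lemma, proved in App.~\ref{app:diagrams}, justifies this name.

\begin{lemma}
\label{lem:diag}
For each $\ep$-dressing there is a light-cone gauge in which every tree diagram $\mathcal M$ either satisfies $|\mathcal M|^2\prod_i(E_i\theta_i)^2\lesssim\ep^2$, or consists of a hard part with a history attached and satisfies $|\mathcal M|^2\prod_i(E_i\theta_i)^2\lesssim e^{-W}$.
\end{lemma}

Histories include soft gluons, the hard-collinear and double-soft emissions of Ref.~\cite{IFN}, and all their nestings and asymmetric limits.

For an end $a$ of a pair with parent $g$, let $\rho_a$ be the angle from $a$ to the nearest beam or particle ranked above the leader of $g$.
Write $\ln_+x=\max(0,\ln x)$.
We need four properties of histories, proved in App.~\ref{app:histories}.

\begin{lemma}
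\label{lem:hist}
For every history:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{(ab)\in T}\big[\ln_+(\theta_{ab}/\rho_a)+\ln_+(\theta_{ab}/\rho_b)\big]\le W/2+\cO(1)$.
\item For any matching $M$, $\ \sum_{T}\ln r_{ab}^2-\sum_{M}\ln r_{ab}^2\le W+\cO(1)$.
\item Each pair can be given a length $\ell_{ab}$, with $\sum_T\ell_{ab}+\sum_{\rm unpaired}\ln(1/E_a)\le W$, such that
\[
\ell_{ab}\ge|\ln(E_a/E_b)|,\qquad \ell_{ab}\ge\ln(E_aE_b\theta_{ab}^2/\ep^2)-\cO(1).
\]
\item If $W\le\frac12\ln(1/\ep)$, each unpaired particle of branch $A$ belongs to $S_A$.
\end{enumerate}
\end{lemma}

\subsection{Results}

A \emph{hard step} of the clustering is one that merges two pseudojets containing roots, or declares one of them a jet.
These steps reproduce the clustering of the hard event (App.~\ref{app:cones}).
An algorithm \emph{fails} for a history if, at some hard step, a pseudojet containing a root has a different flavour from its counterpart in the hard event with flavours $f_A$.
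This covers the final jets as well as their hard substructure.
The theorems below refer to an $\ep$-dressing of a $\delta$-generic hard event.

\begin{theorem}[IFN is safe at every order]
\label{thm:IFN}
Let $p\le1$, $0<\alpha\le2$ and $\alpha+\omega>2$.
For every $n$ there are $c,C>0$ with the following property.
If no active pseudojet comes within $\DR=\delta$ of a declared jet, then any history for which IFN fails has $e^{-W}\le\delta^{-C}\ep^{\,c}$.
\end{theorem}

The proviso excludes an accidental alignment.
When the hard momenta are also varied, the excluded events have logarithmic volume $\cO(\delta)$ up to powers of $\ln\ep$ (App.~\ref{app:align}).
Taking $\delta$ to be a small power of $\ep$ makes both contributions vanish as a power.

\begin{theorem}[The power for IFN tends to zero]
\label{thm:ladder}
For anti-$k_t$+IFN at relative order $\as^{4k}$, Theorem~\ref{thm:IFN} cannot hold with $c>1/F_{2k+1}$ when $(\alpha,\omega)=(2,1)$, or with $c>1/(k+1)$ when $(\alpha,\omega)=(1,2)$.
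Here $F_1=F_2=1$ and $F_{r+1}=F_r+F_{r-1}$.
The same limits apply to the failure rate computed with independent double-soft emissions, as in the tests of Ref.~\cite{IFN}.
\end{theorem}

\begin{theorem}[GFN has an order-independent power]
\label{thm:GFN}
For every $n$ and $p\le1$ there is a $C$ such that any history for which GFN fails has $e^{-W}\le\delta^{-C}\ep^{1/2}$.
\end{theorem}

By Lemma~\ref{lem:diag}, the squared sum of the diagrams for which GFN fails, integrated over a window $E_i\theta_i>\ep^b$ at a fixed generic hard event, is therefore
\begin{equation}
\cO\big(\ep^{1/2}\ln^{2(n-n_0)}1/\ep\big).
\end{equation}
Its interference with the other diagrams is bounded by the square root of the same power.
Table~\ref{tab} compares the algorithms.
Because the constants are powers of $\delta$, Theorems~\ref{thm:IFN} and \ref{thm:GFN} remain useful when $\delta$ is a sufficiently small power of $\ep$.
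Emissions at such intermediate scales can then be counted as part of the hard event.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
\ order relative to Born\ &\ anti-$k_t$+IFN, $\alpha=2$\ &\ anti-$k_t$+IFN, $\alpha=1$\ &\ GFN\ \\\hline\hline
$\as^4$ & $0<c\le1/2$ & $0<c\le1/2$ & $c\ge1/2$\\
$\as^8$ & $0<c\le1/5$ & $0<c\le1/3$ & $c\ge1/2$\\
$\as^{12}$ & $0<c\le1/13$ & $0<c\le1/4$ & $c\ge1/2$\\
$\as^{4k}$ & $0<c\le1/F_{2k+1}$ & $0<c\le1/(k+1)$ & $c\ge1/2$
\end{tabular}
\caption{Bounds on the best power $c$ for which the weight of failing histories is $\cO(\ep^c)$.}
\label{tab}
\end{table}

%======================================================================
\section{All-order safety of IFN}
\label{sec:IFNproof}

The proof divides the soft particles into groups, each occupying one point of a Lund diagram~\cite{Lund}.
In an unsuppressed history each group has zero net flavour, and we show that IFN never moves flavour out of a group.

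\subsection{Soft groups}

Suppose that Theorem~\ref{thm:IFN} is false for some $n$.
Taking counterexamples with $c\to0$ and $C\to\infty$ gives a sequence of failures with
\begin{equation}
L=\ln(1/\ep)\to\infty,\qquad W=o(L),\qquad\ln(1/\delta)=o(L).
\end{equation}
Write $x\prec y$ if $L^{-1}\ln(x/y)$ has a negative limit, possibly $-\infty$.
Write $x\approx y$ if the limit is zero, and $x\preceq y$ in either case.
By passing to a subsequence we fix the history and all discrete choices of the algorithm, and ensure that the finitely many limits used below exist.
Factors hidden in $\lesssim$ are $\approx1$.

Represent a pseudojet by the massless vector with the same $p_t$, $y$ and $\phi$.
Call it \emph{soft} if $E\prec1$ and \emph{energetic} otherwise.
An energetic pseudojet is \emph{central} if it contains an energetic particle of a hard $S_A$, and \emph{forward} otherwise.
Forward pseudojets have $s\prec1$ and so never merge with central ones.

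For a soft $a$, let $\bar\rho_a$ be its angle to the nearest beam or pseudojet, active or declared, that has $E\succ E_a$.
Set $\kappa_a=E_a\bar\rho_a$, and note that $\kappa_a\preceq p_{ta}$.
Two soft pseudojets belong to the same \emph{group} if
\begin{equation}
E_a\approx E_b\qquad\text{and}\qquad\theta_{ab}\preceq\min(\bar\rho_a,\bar\rho_b).
\end{equation}
The triangle inequality then gives $\bar\rho_a\approx\bar\rho_b$, so this is an equivalence relation.

The distance $u$ separates the groups:
\begin{subequations}
\begin{align}
u_{ab}&\preceq\kappa_a^2\approx\kappa_b^2 &&\text{if $a,b$ are in the same group,}\label{S1}\\
u_{ab}&\succ\kappa_a^2 &&\text{if $E_a\prec E_b$,}\label{S2}\\
u_{ab}&\succ\min(\kappa_a^2,\kappa_b^2) &&\text{if $E_a\approx E_b\prec1$ and the groups differ,}\label{S3}\\
u_{ab}&\succ1 &&\text{if $a$ is central and $b$ is forward.}\label{S4}
\end{align}
\end{subequations}
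To see this, let $E_a\preceq E_b$.
If $D_{ab}\preceq1$, which always holds within a group, then $s_a\approx s_b$ and $u_{ab}\approx E_b^\alpha E_a^{2-\alpha}\theta_{ab}^2$.
The first three relations then follow from the definitions.
If $D_{ab}\succ1$, then $\Omega_{ab}^2\approx D_{ab}^{2\omega}$ and $p_{tb}/p_{ta}\succeq s_b/s_a\succeq D_{ab}^{-2}$.
Hence $u_{ab}\succeq p_{ta}^2D_{ab}^{2(\alpha+\omega-2)}\succ p_{ta}^2$, which gives the last three.

Initially every group is neutral.
Indeed, $W=o(L)$ makes the unpaired particles energetic and gives $E_a\approx E_b\approx E_g$ for each pair.
For a soft pair, Lemma~\ref{lem:hist}(a) gives $\theta_{ab}\preceq\rho_a\le\bar\rho_a$, and likewise for $b$, so both ends lie in one group.
For an energetic pair, Lemma~\ref{lem:hist}(c) places both ends in the same $S_A$.
With Lemma~\ref{lem:hist}(d), the energetic particles of each hard $S_A$ thus have net flavour $f_A$.

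\subsection{A property of the recursion}

Consider the merging of $i$ and $j$.
Suppose that the searches for $a_0=i,a_1,\dots,a_m=a$ are nested, and that the last is treating the candidate $b=a_{m+1}$.
The distances along this chain decrease,
\begin{equation}
u_{ij}>u_{a_0a_1}>\dots>u_{ab}.
\end{equation}

\begin{lemma}
\label{lem:rec}
Let $x$ be $a$, or else $b$ after its own search has returned.
Then every pseudojet $w\ne j$ opposite to $x$ has $u_{xw}\ge u_{ab}$.
\end{lemma}

During a search flavours only decrease in magnitude.
Two pseudojets are therefore never again opposite once one has been treated as a candidate of the other.
Suppose that $u_{xw}<u_{ab}$.
If $w$ does not precede $x$ in the chain, it is not excluded from the search for $x$, which has already treated it.
If $w=a_l$ precedes $x$, then $x$ is not excluded from the search for $w$, and $u_{xw}<u_{a_la_{l+1}}$ shows that $x$ was treated before $a_{l+1}$.
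In both cases $x$ and $w$ are not opposite, which proves the lemma.

\subsection{Groups remain neutral}

Let $i$ and $j$ merge into $J$, and put $\kappa=p_{ti}\DR_{ij}\approx E_i\theta_{ij}$.
For every other pseudojet $k$,
\begin{equation}
\label{eq:K}
p_{tj}\DR_{jk}\succeq\kappa,\qquad E_J\approx E_j,\qquad s_J\approx s_j,\qquad\theta_{Jk}\approx\theta_{jk}.
\end{equation}
For active $k$ this is shown in App.~\ref{app:merge}.
For declared $k$ it follows from the proviso in the theorem.
The first relation and Eq.~\eqref{eq:geom} imply that
\begin{equation}
\label{eq:kappaj}
\kappa_j\succeq\kappa\qquad\text{if $j$ is soft.}
\end{equation}

We proceed by induction over the elementary operations of the algorithm.
As long as the groups are neutral, each flavoured soft $x$ has an opposite partner $w$ in its group, with $u_{xw}\preceq\kappa_x^2$.

We first show that every link of a chain has $u_{ab}\preceq\kappa^2$.
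If $E_i\approx E_j$, this holds because $u_{ij}\approx\kappa^2$.
If $E_i\prec E_j$, the partner of $i$ is not $j$, and Lemma~\ref{lem:rec} bounds the first link by $\kappa_i^2$.
Moreover $\kappa_i\preceq\kappa$, since $\bar\rho_i\le\theta_{ij}$.

Now let $x$ be as in Lemma~\ref{lem:rec}, and suppose that it is soft and flavoured.
Then
\begin{equation}
\label{eq:key}
u_{ab}\preceq\kappa_x^2 .
\end{equation}
If the partner of $x$ is not $j$, this follows from the lemma.
If it is $j$, then $\kappa_x\approx\kappa_j\succeq\kappa$, and it follows from the previous paragraph.
Comparing Eq.~\eqref{eq:key} with Eqs.~\eqref{S2} and \eqref{S3} gives two conclusions:
\begin{enumerate}[label=(\roman*)]
\item a search for a soft pseudojet never starts a search for an energetic one;
\item any cancellation involving a soft pseudojet takes place within one group.
\end{enumerate}

Next suppose that $i$ is soft and still flavoured when its search ends.
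We claim that $j$ is in its group.
Otherwise $i$ has a partner $w\ne j$, which must have $u_{iw}\ge u_{ij}$, so that $u_{ij}\preceq\kappa_i^2$.
If $E_i\prec E_j$, this contradicts Eq.~\eqref{S2}.
If $E_i\approx E_j$, then also $u_{ij}\approx\kappa^2\preceq\kappa_j^2$, contradicting Eq.~\eqref{S3}.
The transfer of flavour from $i$ to $j$ therefore stays within a group.
If instead $i$ is energetic, so is $j$, and no group is involved.

Finally, by Eq.~\eqref{eq:K} the merging amounts to replacing $j$ by $J$ and deleting $i$.
No $\bar\rho$ decreases parametrically, so groups may fuse but cannot split.
Declaring a jet changes no group.
This completes the induction.

\subsection{The hard steps}

By (i) and (ii), soft pseudojets never affect the flavour of energetic ones.
A search started by a forward $i$ has $u_{ij}\prec1$, and one started by a central $i$ has $u_{ij}\preceq1$.
By Eq.~\eqref{S4}, no chain connects central and forward pseudojets.

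Two central pseudojets from the same $S_A$ have $d_{ij}\prec1$ and $u_{ij}\prec1$.
The distances $d$ and $u$ between central pseudojets from different sets are $\approx1$, as are their beam distances.
The energetic particles of each $S_A$ are therefore united before the first hard step.
The searches triggered in the process cannot reach another set, so the result has flavour $f_A$.

From then on the central pseudojets have the momenta of the hard event up to errors $\prec1$, whereas $\delta\approx1$.
Every comparison among them has the same outcome as in the hard event.
Restricted to central pseudojets, the run of IFN is thus the run on the hard event.
This contradicts the assumed failure and proves Theorem~\ref{thm:IFN}.

%======================================================================
\section{Order-independent suppression for GFN}
\label{sec:GFNproof}

The idea is that a wrong label requires a path of pairings that descends in energy from $1$ to $\ep$ and returns.
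Optimality of $M$ forces the history to pay for a fixed fraction of that path, however many steps it has.

From the clustering we need only one property, shown in App.~\ref{app:cones}.
There is an angle $\delta_0\gtrsim1$ such that, at each hard step, the cone of size $\delta_0$ about each hard parton lies within a single pseudojet.
The cones are grouped as the partons are in the hard event, and those pseudojets contain nothing within $\delta_0$ of a beam.
The proof applies to any jet algorithm with this property.

We choose a small $\eta$ and then a large $K$, both powers of $\delta$.
The constants hidden in $\lesssim$ and $\cO(1)$ do not depend on $K$.
It suffices to show that GFN does not fail when
\begin{equation}
\label{eq:assume}
W\le\tfrac12\ln\frac1{K\ep},\qquad\ep\le K^{-2}.
\end{equation}
We use $x_k\sim E_k$, which holds because $\sum_lp_{tl}e^{-|y-y_l|}\sim e^{-|y|}$.

\subsection{Cost of the optimal matching}

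For a matching $N$ define
\begin{equation}
\Lambda(N)=\sum_{(ab)\in N}\ln\frac{m_{ab}^2}{E_aE_b}+\sum_{a\text{ not in }N}\ln\frac1{E_a},
\end{equation}
where the second sum runs over flavoured particles.
Then $\sum_N\ln U_{ab}^2$ equals $\Lambda(N)+\sum_N\ln D_{ab}^2$ plus a term independent of $N$.

For a pair of the history, evaluate Eq.~\eqref{eq:U} at a small constant times $\min(r_{ab},\rho_a/s_a,\rho_b/s_b)$.
No particle ranked above the leader of $g$ contributes at this radius, so $X_{ab}\lesssim E_g$.
We also have $\rho_a\lesssim s_a$, $D_{ab}s_a=\theta_{ab}\sqrt{s_a/s_b}$ and $s_a/s_b\le1+\theta_{ab}/s_b$, together with the same relations for $a\leftrightarrow b$.
It follows that
\begin{equation}
m_{ab}\max(1,D_{ab})\lesssim E_g\,\max(1,\theta_{ab}/\rho_a)\,\max(1,\theta_{ab}/\rho_b).
\end{equation}
Since $D_{ab}=r_{ab}\max(1,D_{ab})$, Lemma~\ref{lem:hist}(a) gives
\begin{equation}
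\Lambda(T)+\sum_T\ln D_{ab}^2\le2W+\sum_T\ln r_{ab}^2+\cO(1).
\end{equation}

Let $M'$ consist of the pairs of $M$ with $U_{ab}<\eta$.
Its cost $\sum\ln U_{ab}^2$ exceeds that of $M$, and hence that of $T$, by at most $\cO(1)$.
Using $D_{ab}\ge r_{ab}$ and Lemma~\ref{lem:hist}(b), we obtain
\begin{equation}
\label{eq:3W}
\Lambda(M')\le3W+\cO(1).
\end{equation}

\subsection{Alternating paths}

The graph with edges $T$ and $M'$ splits into cycles and paths, where a particle in neither matching counts as a path.
Give the edges of $T$ the lengths of Lemma~\ref{lem:hist}(c), and those of $M'$ the lengths $\ln(m_{ab}^2/E_aE_b)$.
Give a particle the length $\ln(1/E_a)$ for each of the two matchings from which it is missing.
By Eqs.~\eqref{eq:assume} and \eqref{eq:3W}, the sum of all lengths is at most
\begin{equation}
\label{eq:total}
4W+\cO(1)\le2\ln\frac1{K\ep}+\cO(1).
\end{equation}

Every edge has length at least $|\ln(E_a/E_b)|-\cO(1)$.
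A path through $a$ therefore has length at least $2\ln(1/E_a)-\cO(1)$, and so
\begin{equation}
\label{eq:energies}
E_a\gtrsim K\ep\quad\text{for $a$ on a path},\qquad\qquad
E_aE_b\gtrsim K\ep\quad\text{for $a,b$ on different paths}.
\end{equation}
In particular, each particle on a path lies within an angle $\lesssim1/K$ of the direction of its set.

Take two such particles in different sets, with $b$ in a hard set.
Then $\theta_{ab}\gtrsim1$ and $r_{ab}\gtrsim1$.
The root of the set of $b$ is at a distance $\lesssim\ep/E_b$ from $b$.
For $r$ beyond that distance $X_{ab}(r)\gtrsim1$, and for all $r$ we have $X_{ab}(r)\gtrsim E_a$.
Thus
\begin{equation}
\label{eq:sat}
\frac{X_{ab}(r)}{r}\gtrsim\min\Big(\frac1r,\frac{E_aE_b}{\ep}\Big),\qquad
m_{ab}\gtrsim\min\Big(1,\frac{E_aE_b}{\ep}\Big).
\end{equation}

We claim that $(ab)$ cannot be an edge.
If it is in $M'$, then $m_{ab}\lesssim\eta$, and for small enough $\eta$ Eq.~\eqref{eq:sat} forces $m_{ab}\gtrsim E_aE_b/\ep$.
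The edge then has length at least $\ln(E_aE_b/\ep^2)-\cO(1)$.
If it is in $T$, Lemma~\ref{lem:hist}(c) gives the same bound.
The two remaining parts of the path add at least $\ln(1/E_a)+\ln(1/E_b)-\cO(1)$.
The total, $2\ln(1/\ep)-\cO(1)$, contradicts Eq.~\eqref{eq:total} for large $K$.
Hence a path that meets a hard set stays inside it.

\subsection{Recovering the hard event}

Call a flavoured particle \emph{external} if it is not in $M'$.
The particles of a hard $S_A$ that lie on paths are closed under both matchings.
Their net flavour thus equals that of the external ones among them, and also that of the unpaired ones.
The latter is $f_A$ by Lemma~\ref{lem:hist}(d).

No two external particles $a,b\in S_A$ are opposite.
If they were, we would have $U_{ab}\lesssim1/K$, whereas any pair of $M$ containing $a$ or $b$ has $U\ge\eta$.
Replacing those pairs by $(ab)$ would multiply $\prod U$ by a factor $\lesssim1/(K\eta^2)$, contradicting optimality.
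So $S_A$ has exactly one external particle, of flavour $f_A$, if $A$ is a quark or antiquark.
It has none if $A$ is a gluon.

The remainder $M\setminus M'$ is an optimal matching of the external particles.
An external particle in a hard set and one in another set lie on different paths, so $E_aE_b/\ep\gtrsim K$.
If the other set belongs to a beam, then $m_{ab}\gtrsim1$ and $D_{ab}\gtrsim\sqrt K$.
This gives $U_{ab}>1$, and the pair is not used.

If the sets belong to hard partons $A$ and $B$, Eq.~\eqref{eq:sat} shows that the minimum in Eq.~\eqref{eq:U} is attained at $r>K^{-1/2}$, since $m_{ab}\le n$.
The same is true in the hard event.
All particles with $E>K\ep$ lie within $1/K$ of the direction of their set, and the others have total hardness $\lesssim K\ep\le1/K$.
For these radii, $X_{ab}(r)$ is therefore bracketed by $X_{AB}(r\pm\sigma)\pm\sigma$ with $\sigma\lesssim1/K$.
It follows that $m_{ab}$ and $U_{ab}$ agree with $m_{AB}$ and $U_{AB}$ up to relative errors $\lesssim K^{-1/2}$.
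The $x_J$ of the hard jets agree at least as well.
For large $K$ these errors are far below $\delta$, so the external particles are matched, and Eq.~\eqref{eq:drop} is decided, as in the hard event.

It remains to check that pairs of $M'$ contribute no flavour to a hard jet $J$.
Suppose that $a\in J$ and that $(ab)\in M'$ survives step G3.
Then $m_{ab}\ge\zeta x_J\gtrsim1$, so $D_{ab}\lesssim\eta$ and $X_{ab}(D_{ab})\gtrsim1$.
Some particle with $E\gtrsim1$ thus lies within a distance $\lesssim\eta$ of both $a$ and $b$.
Since $a$ is away from the beams, that particle is collinear to a hard parton.
For small enough $\eta$, both $a$ and $b$ lie in that parton's cone.
They are then in the same jet, where their flavours cancel.
This proves Theorem~\ref{thm:GFN}.

%======================================================================
\section{Adaptation to $e^+e^-$ collisions}
\label{sec:ee}

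For $e^+e^-$ collisions one replaces $p_t$ by $E$ and uses $\theta_{ab}$ for $\DR_{ab}$, $\Omega_{ab}$ and $D_{ab}$.
In GFN one sets $x_k=E_k/\sum_lE_l$.
Theorems~\ref{thm:IFN} and \ref{thm:GFN} hold for opening angles $R\le\pi/2$.
In the proofs one omits the beam branches, sets $s_a=1$, and takes $\rho_a=1$ when nothing is ranked higher.
The current plays the role of the colour singlet.
In App.~\ref{app:merge}, the merged direction lies on the arc joining the two original ones, and the same inequalities hold for arc lengths.

%======================================================================
\section{Conclusions and outlook}
\label{sec:concl}

We have replaced the numerical evidence for the IRC safety of IFN by a proof for any number of emissions, and extended it to $k_t$ clustering.
The condition $\alpha+\omega>2$ and the recursion, which Ref.~\cite{IFN} found to be needed at low orders, are sufficient at all orders.

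The power suppression in IFN nevertheless deteriorates with the order, exponentially so for $\alpha=2$.
The configurations responsible may be related to the slow scaling seen in showered events in Ref.~\cite{IFN}, though we have not shown this.
GFN removes the deterioration while meeting the same design aims.
Its guaranteed power equals the upper limit for anti-$k_t$+IFN at order $\as^4$ and exceeds it from order $\as^8$ onwards.

Several questions remain.
We do not claim that $1/2$ is the best possible power, nor that GFN improves on IFN below order $\as^4$.
Our constants grow with the multiplicity, so the bounds do not control the resummed series.
The behaviour of GFN with showers, hadronisation and finite quark masses, and the choice of $\zeta$, need numerical study.
Like IFN, it requires the flavour of all relevant particles in the event, and so is primarily a truth-level definition.

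\appendix

%======================================================================
\section{A uniform bound on tree diagrams}
\label{app:diagrams}

Here we prove Lemma~\ref{lem:diag}.
The method combines physical-gauge power counting~\cite{Sterman} with recursion on off-shell currents~\cite{BG}.
Factorisation formulae for individual limits can be found in Ref.~\cite{CG}.
Norms are Euclidean norms of components.

\paragraph*{Gauge.}
For a given non-zero $q$, the lightlike vectors $\xi=(1,\hat\xi)$ with $|\xi\cdot q|<\sigma|q|$ cover a solid angle $\cO(\sigma)$.
The event has finitely many sums of external momenta, so we can choose $\xi$ with $|\xi\cdot q|\gtrsim|q|$ for all of them.
In the gauge $\xi\cdot A=0$, the external polarisation vectors and the numerators
\begin{equation}
d^{\mu\nu}(q)=-g^{\mu\nu}+\frac{q^\mu\xi^\nu+\xi^\mu q^\nu}{\xi\cdot q}
\end{equation}
are then $\lesssim1$.

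\paragraph*{Decomposition.}
Take the smallest subtree of the diagram that joins the roots and the singlet.
The path from root $A$ to its first branching point, with everything attached along the way, is branch $A$.
The rest of the subtree is the hard part.
Anything else attached to the hard part is an \emph{extra} branch.

A timelike propagator of the hard part contains two final-state roots or the singlet, so $q^2\gtrsim1$.
A spacelike momentum has the form $q=p_1-P=P'-p_2$, where $p_{1,2}$ are the incoming momenta and $P,P'$ are sums of final-state momenta.
In light-cone components along $p_1$, it obeys $-q^2\ge P^-P'^+$.
In the hard part both factors are $\gtrsim1$.
Along the branch of $p_1$ we have $P'^+\gtrsim1$ and $P^-\gtrsim t_v$, and similarly for $p_2$.
For a timelike line, $q^2=\sum_{k<l}E_kE_l\theta_{kl}^2$ in terms of the true energies.

The hard part is therefore $\lesssim1$.
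Let $e=(1,\hat e)$ be the direction of the leader of a branch line $v$, and put $\varphi_v=\sqrt{t_v/E_v}$.
Then
\begin{equation}
\label{eq:lines}
|q_v^2|\gtrsim E_vt_v,\qquad|q_v|\sim E_v,\qquad
q_v=Q_ve+\cO(E_v\varphi_v),\qquad|e\cdot q_v|\lesssim E_v\varphi_v^2,
\end{equation}
with $|Q_v|\lesssim E_v$.
These imply $|d(q_v)\cdot e|\lesssim\varphi_v$ and $|e\cdot d(q_v)\cdot e|\lesssim\varphi_v^2$.

\paragraph*{Induction.}
Let $\cA_v$ be a product over the vertices in the subtree of $v$.
A vertex with parent $w$ contributes $1/(E_i\Theta_i)$, where $i$ leads its lower-ranked daughter, times $\sqrt{E_x/E_w}$ for each fermion daughter $x$.
We claim that the gluon and quark currents, including their propagators, satisfy
\begin{equation}
\label{eq:ind}
|J_v|\lesssim\cA_v,\qquad|e\cdot J_v|\lesssim\varphi_v\cA_v,\qquad
|\psi_v|\lesssim\sqrt{E_v}\,\cA_v,\qquad|\sla{e}\psi_v|\lesssim\varphi_v\sqrt{E_v}\,\cA_v .
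\end{equation}
This holds for external lines, where $\varphi_v=0$.

Consider a vertex with daughters $a,b$, and let $\Theta=\Theta_i$.
The quantities $\varphi_a$, $\varphi_b$, $\varphi_v$ and the angle between the two leaders are all at most $\Theta$.
Both daughters therefore obey Eq.~\eqref{eq:ind} with $e$ the parent's direction and $\varphi$ replaced by $\Theta$.
Their momenta are $\cO(E_v)\,e+\cO(E_v\Theta)$.
Below we omit the factor $\cA_a\cA_b$.
It suffices to show that the numerator is $\lesssim E_v\Theta$, times the square roots in $\cA_v$ and in Eq.~\eqref{eq:ind}, because
\begin{equation}
\frac{E_v\Theta}{E_vt_v}=\frac1{E_i\Theta}.
\end{equation}
A further factor $\varphi_v$ is needed after contraction with $e$.
\begin{itemize}
\item \textbf{Three gluons.}
Each term contains one momentum, which either carries the free index or is contracted with a daughter current.
The vertex is thus $V=\cO(E_v)\,e+\cO(E_v\Theta)$.
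This gives $|d\cdot V|\lesssim E_v\Theta$ and $|e\cdot d\cdot V|\lesssim\varphi_vE_v\Theta$.

\item \textbf{Gluon to $q\bar q$.}
Write each spinor as $\psi^0+\cO(\Theta\sqrt E)$, where $\psi^0=\sla{e}\sla{\xi}\psi/(2e\cdot\xi)$.
Since $\sla{e}\gamma^\mu\sla{e}=2e^\mu\sla{e}$, the vector $\bar\psi_a^0\gamma^\mu\psi_b^0$ is proportional to $e^\mu$.
The vertex has the previous form, multiplied by $\sqrt{E_aE_b}/E_v$.

\item \textbf{Quark to $qg$.}
Let $x$ be the fermion daughter and $\chi=\sla{J}\psi_x$.
Then $|\chi|\lesssim\sqrt{E_x}$, and $\sla{e}\chi=2(e\cdot J)\psi_x-\sla{J}\sla{e}\psi_x$ is $\cO(\Theta\sqrt{E_x})$.
Hence $|\sla{q}_v\chi|\lesssim E_v\Theta\sqrt{E_x}$.
The identity $\sla{e}\sla{q}_v\chi=2(e\cdot q_v)\chi-(\sla{q}_v-Q_v\sla{e})\sla{e}\chi$ supplies the further factor $\varphi_v$.

\item \textbf{Four gluons.}
In the history, replace the vertex by two successive cubic ones, with lower-ranked leaders $i$ and $j$.
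The vertex is $\lesssim1$, and $1/(E_vt_v)\le1/(E_i\Theta_iE_j\Theta_j)$.
The further factor comes from $|d\cdot e|\lesssim\varphi_v$.
\end{itemize}

This proves Eq.~\eqref{eq:ind}.
The energy ratios telescope along fermion lines.
Without extra branches, squaring and multiplying by $\prod_i(E_i\theta_i)^2$ therefore gives $e^{-W}$.
The leader $i$ of an extra branch has no factor $1/(E_i\Theta_i)$, and so leaves a factor $(E_i\theta_i)^2\lesssim\ep^2$.
All other factors are $\lesssim1$, which proves the lemma.

%======================================================================
\section{Flavour structure of histories}
\label{app:histories}

Here we prove Lemma~\ref{lem:hist}.

\paragraph*{Clusters and subclusters.}
At an angular scale $\theta$, join any two particles or beams that are closer than $\theta$, and call the connected components \emph{clusters}.
The scale at which two objects first share a cluster equals their angle to within a factor $n+1$.
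Scales $\theta\gtrsim1$ contribute $\cO(1)$ to all integrals below, so we restrict to scales at which the roots lie in different clusters.

Separately, link each non-root $i$ to the leader of the parent line that defines $\Theta_i$, keeping the link if $\Theta_i<\theta$.
Call the resulting components \emph{subclusters}.
A link spans an angle of at most $\Theta_i$, so each subcluster lies inside a cluster.

Let $\nu(\theta)$ be the number of subclusters minus the number of clusters.
Count each component by its highest-ranked member.
A non-root $i$ heads a subcluster up to $\theta=\Theta_i$ and a cluster up to $\theta\sim\theta_i$, so
\begin{equation}
\label{eq:nu}
\int\nu\,d\ln\theta\le W_\theta/2+\cO(1).
\end{equation}

\paragraph*{Exposed particles.}
An end of a pair is \emph{exposed} if its subcluster lies wholly below one daughter of the parent gluon $g$.
An unpaired particle is exposed if its subcluster contains no beam.
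In both cases the particle's fermion line runs through the lowest line that has the whole subcluster below it.
Only one fermion line can do so, and it leads down to a single leaf.
Each subcluster thus contains at most one exposed particle.

Let $\nu'(\theta)$ count the unexposed ends whose partner is in a different cluster.
Any link that leaves a daughter of $g$ involves the leader of $g$.
The subcluster of an unexposed end therefore contains that leader, and each pair contributes at most $1$ to $\nu'$.
Such links also have
\begin{equation}
\Theta^2\ge t_g/E_g\ge\theta_{ab}^2\min(E_a,E_b)/E_g .
\end{equation}
At scales below this both ends are exposed, and above $\theta_{ab}$ they share a cluster.
Hence
\begin{equation}
\label{eq:nuprime}
\int\nu'\,d\ln\theta\le\frac12\sum_T\ln\frac{E_g}{\min(E_a,E_b)}\le W_z/2 .
\end{equation}

\paragraph*{Part (a).}
Up to $\cO(1)$, the term $\ln_+(\theta_{ab}/\rho_a)$ is the range of $\ln\theta$ over which the cluster of $a$ excludes $b$ but contains an object ranked above the leader of $g$.
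In that range $a$ is either counted by $\nu'$ or exposed.
If it is exposed, its subcluster misses the highest-ranked member of its cluster.
There are only $\nu$ such subclusters.
Eqs.~\eqref{eq:nu} and \eqref{eq:nuprime} now give (a).

\paragraph*{Part (b).}
By Eq.~\eqref{eq:geom}, $-\ln r_{ab}$ equals, up to $\cO(1)$, the range of $\ln\theta$ over which $a$ and $b$ share a cluster that contains no beam.
Suppose that such a cluster has $k$ subclusters and contributes $k'$ to $\nu'$.
At most $k+k'$ of its flavoured particles are not paired within it by $T$.
Any matching therefore has at most $\lfloor(k+k')/2\rfloor\le k-1+k'$ more pairs inside the cluster than $T$ has.
Summing over clusters bounds the left-hand side of (b) by $2\int(\nu+\nu')\,d\ln\theta+\cO(1)\le W+\cO(1)$.

\paragraph*{Part (c).}
Let $i$ lead the lower-ranked daughter of $g$, and set
\begin{equation}
\ell_{ab}=\ln\frac{E_g^2}{E_aE_b}+2\ln\frac{\Theta_i}{\theta_i}.
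\end{equation}
Different pairs use different terms of $W$, which gives the bound on the sum.
The first term is at least $|\ln(E_a/E_b)|$.
Since $E_i\ge\min(E_a,E_b)$, Eq.~\eqref{eq:kt} gives
\begin{equation}
\label{eq:long}
\frac{\Theta_i^2}{\theta_i^2}=\frac{E_it_g}{(E_i\theta_i)^2}\gtrsim\frac{\min(E_a,E_b)^2\,\theta_{ab}^2}{\ep^2}.
\end{equation}
Adding the two terms gives the remaining inequality.

\paragraph*{Part (d).}
Let $a$ be an unpaired non-root of branch $A$, at an angle $\theta$ from the root.
The estimate \eqref{eq:long}, applied at the vertex where their paths meet, gives $W\ge\ln(1/E_a)+\ln(E_a^2\theta^2/\ep^2)-\cO(1)$.
The hypothesis implies $E_a\ge\sqrt\ep$, and hence $\theta\lesssim\sqrt\ep$.
Since $a$ also lies within $\sqrt\ep$ of the direction of its own set, that set is $S_A$.

%======================================================================
\section{Kinematic properties of the clustering}
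\label{app:kin}

\subsection{Effect of one merging}
\label{app:merge}

In this subsection and in App.~\ref{app:align}, constants depend only on $n$ and $R$.
Let $i$ and $j$ merge into $J$, with $z=p_{ti}/p_{tj}\le1$, and let $k$ be another active pseudojet.
From $d_{ij}\le d_{jk}$ and $p\le1$,
\begin{equation}
\label{eq:K1}
\DR_{jk}\ge\min(1,z^p)\,\DR_{ij}\ge z\,\DR_{ij}.
\end{equation}
Because $\DR_{ij}\le R\le\pi/2$, we have $p_{tj}\le p_{tJ}\le2p_{tj}$.
By induction, the transverse mass of every pseudojet is $\sim p_t$.
Addition of momenta then gives
\begin{equation}
y_J-y_j=w_y(y_i-y_j),\qquad\phi_J-\phi_j=w_\phi(\phi_i-\phi_j),\qquad w_{y,\phi}\sim z,\qquad1-w_{y,\phi}\sim1 .
\end{equation}
Thus $\DR_{Jj}\lesssim z\DR_{ij}\le\DR_{jk}$, and so $\DR_{Jk}\lesssim\DR_{jk}$.

For the converse, let $c_1$ denote a small positive constant.
If $p\le0$, then $\DR_{jk}\ge\DR_{ij}$ and $\DR_{Jj}\le(1-c_1)\DR_{ij}$, so $\DR_{Jk}\ge c_1\DR_{jk}$.
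If $p>0$, then $d_{ij}\le d_{ik}$ gives $\DR_{ik}\ge\DR_{ij}$, while $\DR_{Ji}\le(1-c_1z)\DR_{ij}$.
Hence $\DR_{Jk}\ge c_1z\DR_{ij}\gtrsim\DR_{Jj}$, and the triangle inequality gives $\DR_{jk}\lesssim\DR_{Jk}$.

In both cases $\DR_{Jk}\sim\DR_{jk}$.
The displacement is less than $R$, so also $D_{Jk}\sim D_{jk}$ and $s_J\sim s_j$.
This proves Eq.~\eqref{eq:K}.

\subsection{Cones about the hard partons}
\label{app:cones}

Let $H$ be the pseudojet containing the root of a hard parton, and let $P\ne H$ contain a particle within $\delta_0$ of that parton.
We follow $\DR_{PH}$ up to the first hard step.
If $P$ or $H$ is the harder partner in a merging with a third pseudojet, App.~\ref{app:merge} shows that $\DR_{PH}$ grows by at most a constant factor.
If it is the softer partner, $d_{ij}\le d_{PH}$ gives $\DR_{ij}\lesssim\DR_{PH}$, because $p_{tH}\sim1$.
The growth is again bounded.

So $\DR_{PH}\lesssim\delta_0$ and $d_{PH}\lesssim\delta_0^2$ throughout.
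For $\delta_0$ a sufficiently high power of $\delta$, neither pseudojet can be declared, and they merge before any hard step.

The constituents of a pseudojet lie within $nR$ of it in rapidity, so $H$ contains nothing close to a beam.
Particles outside all cones about hard partons and beams have $E\le\ep/\delta_0$.
The momentum of $H$ thus differs from that of the hard parton by $\lesssim\ep$, and genericity ensures that the hard steps are those of the hard event.

\subsection{Accidental alignment with a declared jet}
\label{app:align}

Suppose that an active $J$ comes within $\delta\ll R$ of a declared jet $k$.
When $k$ was declared, every active pseudojet was at least $R$ away from it.
Trace $J$ backwards through the harder partner of each merging.
Each step moves it by at most $R$, so it has an ancestor $J'$ with $R/2\le\DR_{J'k}\le3R/2$ and $p_{tJ'}\ge2^{-n}p_{tJ}$.

Boost and rotate so that $y_k=\phi_k=0$.
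Since $3R/2<\pi$, one of the components $p_y,p_z$ of $J'$ has magnitude $\gtrsim p_{tJ}$.
The same is then true for one of its particles, $l$.
That component of $J$ has magnitude $\lesssim\delta\,p_{tJ}$.
At fixed directions and fixed other energies, $\ln E_l$ is therefore confined to an interval of length $\cO(\delta)$.
There are finitely many choices of $l$ and of the constituents of $J$ and $k$.
With the parton momenta treated as independent variables, as in Ref.~\cite{IFN}, this gives the volume quoted in Sec.~\ref{sec:IRC}.

%======================================================================
\section{Slowly suppressed configurations for IFN}
\label{app:ladders}

Here we prove Theorem~\ref{thm:ladder}.
The hard event is one central gluon $h$ with $p_t\sim1$.
We add $2k$ soft pairs $(q_r,\bar q_r)$ of a single species, at scales set by $\lambda\to0$ with a small fixed $\gamma>0$.
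Distances are measured from $h$.
The separation of any two soft particles is of the order of the larger of their distances from $h$.

Anti-$k_t$ merges the soft particles inside the jet directly with $h$, starting with the innermost, and the recoil of $h$ is negligible.
By Lemma~\ref{lem:rec}, every cancellation is between two soft particles that are each other's nearest opposite neighbour in $u$.
It therefore belongs to the greedy matching, obtained by repeatedly pairing the closest remaining opposite particles.
A particle is certain to be neutralised if its greedy partner is still flavoured and lies below its threshold $u_{ih}$.

\subsection{The case $\alpha=2$}

Let $\tau_r=F_r(1-\gamma)^{r-1}$ and $\tau_0=0$.
Then $\tau_r<\tau_{r-1}+\tau_{r-2}$ for $r\ge2$.
For small $\gamma$ the sequence increases from $r=2$ onwards, and $\tau_3>\tau_1$.
Put $E_0=\lambda^{\tau_{2k+1}}$ and $\theta_0=\lambda^{\tau_{2k}}$, and choose
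\begin{equation}
r\text{ odd:}\quad p_t\sim E_0\lambda^{-\tau_r},\quad\DR\sim\theta_0;\qquad\qquad
r\text{ even:}\quad p_t\sim E_0,\quad\DR\sim\theta_0\lambda^{-\tau_r}.
\end{equation}
The one exception is $\bar q_1$, which has $p_t\sim E_0$.
The last pair lies outside the jet, with its members more than $R$ apart.

We describe a distance by the exponent $\tau$ in $\sqrt u\sim E_0\theta_0\lambda^{-\tau}$.
The greedy matching begins with the links
\begin{equation}
(\bar q_1q_2),\ (q_1\bar q_3),\ (\bar q_2q_4),\ (q_3\bar q_5),\ \dots,\ (\bar q_{2k-2}q_{2k}),
\end{equation}
where the link to pair $r$ has exponent $\tau_r$.
To verify this, note that before that link is made, the earlier pairs have left one quark and one antiquark.
Their mutual exponent is $\tau_{r-1}+\tau_{r-2}>\tau_r$.
Links to later pairs, and the other link between a survivor and pair $r$, also have larger exponents.

Only the distance within pair $r$ is of the same order, and an open set of $\cO(1)$ factors makes it the larger one.
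For odd $r$, place $\bar q_r$ closer to $q_{r-2}$ than to $q_r$.
For even $r$, make $q_r$ harder than the surviving antiquark and place $\bar q_r$ on the opposite side of $h$.
The final greedy link is $(q_{2k-1}\bar q_{2k})$, with exponent $\tau_{2k-1}+\tau_{2k}$.

The particles at distance $\sim\theta_0$ merge first, with thresholds of exponent $\tau_{2k+1}$.
Later thresholds are larger.
All links but the last lie below every threshold, while the last lies above the thresholds of the innermost particles.
So $q_{2k-1}$ passes its flavour to $h$, and all other particles in the jet are neutralised.
The gluon jet is labelled as a quark jet.

The event is an $\ep$-dressing with $\ep\sim E_0\lambda^{-\gamma}$.
Take the history in which the pairs are emitted from $h$, ordered in $E\theta^2$.
It has $\Theta_i\sim\theta_i$ for all $i$, and the only suppression comes from the energy asymmetry of the first pair.
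Hence
\begin{equation}
e^{-W}\sim\lambda\sim\ep^{1/(\tau_{2k+1}-\gamma)} .
\end{equation}
Letting $\gamma\to0$ gives $c\le1/F_{2k+1}$.

\subsection{The case $\alpha=1$}

Put $m=2k$ and $\sigma=\lambda^{1-\gamma}$.
Give pair $r$ the scales $p_t\sim\sigma^{m+1-r}$ and $\DR^2\sim\lambda\sigma^{r-1}$, except that $\bar q_1$ lies outside the jet.
Every threshold is then $\sim\lambda\sigma^m$.

The greedy links are $(q_{r-1}\bar q_r)$ for $r=2,\dots,m$, with $u\sim\lambda\sigma^{2m+1-r}$, all below threshold.
Indeed, the competing link $(q_{r-1}\bar q_1)$ has the larger value $u\sim\sigma^{2m+2-r}$, and links to later pairs are larger too.
The distance within pair $r$ is of the same order.
It is the larger one if the $\cO(1)$ factor in $p_t(q_r)$ is chosen large enough.
The final link $(q_m\bar q_1)$ has $u\sim\sigma^{m+1}$, which is above threshold, so $q_m$ passes its flavour to $h$.

The only suppression comes from the small angle of $q_1$, which gives $e^{-W}\sim\lambda$.
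As $\gamma\to0$, the largest $E\theta$ scales as $\lambda^{k+1}$.
Hence $c\le1/(k+1)$.

\subsection{Failure rates}

Both families fail on a region of logarithmic phase space whose volume does not shrink with $\lambda$.
Consider a soft pair with transverse momenta $k_{t1}>k_{t2}$ and rapidity separation $\Delta y$, both measured relative to the emitter.
Its weight in the tests of Ref.~\cite{IFN}, taken from App.~A of that work, is proportional to
\begin{equation}
\min\Big[\frac{k_{t1}}{k_{t2}}e^{-3\Delta y},\ \frac{k_{t2}}{k_{t1}}e^{-\Delta y}\Big].
\end{equation}
In both families this is $\sim\lambda$ for the first pair and $\sim1$ for the others.
The failure rate is therefore at least of order $\as^{4k}\lambda$, which completes the proof.

%======================================================================
\end{document}
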